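# A short proof that the symmetric spine of a right-angled Artin group is contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrigan proved that the symmetric outer automorphism group of a right-angled Artin group acts properly and cocompactly on a contractible cube complex, whose dimension is the virtual cohomological dimension of the group. We give a short direct proof. The complex is defined from commuting partial conjugations, and its contractibility comes from counting letters in cyclic words. The proof does not use untwisted Outer space, peak reduction, or a retraction from a larger complex.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $A_\Gamma$ be its right-angled Artin group. The group $\Sigma\mathrm{Out}(A_\Gamma)$ consists of the outer automorphisms that send each generator to a conjugate of a generator or of the inverse of a generator. Let $G$ be the subgroup of those that send each generator to a conjugate of itself.

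**Theorem** (Corrigan [Cor, Theorems A and B]). *For every $\Gamma$:*

**(A)** *$\Sigma\mathrm{Out}(A_\Gamma)$ acts properly and cocompactly on a contractible cube complex $K$.*

**(B)** *The virtual cohomological dimension of $\Sigma\mathrm{Out}(A_\Gamma)$ equals $\dim K$, and is the rank of a free abelian subgroup.*

We prove this in §§2–4. In §5, which the proof does not need, we check that our $K$ is Corrigan's symmetric spine $K_\Gamma^\Sigma$.

### Previous results

Collins [Col] proved the theorem for free groups, by retracting a contractible subcomplex of the Culler–Vogtmann spine [CV]. Corrigan's proof follows that plan, in three stages.

1. It starts from the untwisted spine of Charney, Stambaugh and Vogtmann [CSV].
2. It reruns their contractibility proof with a new norm, to show that certain subcomplexes $K_\Gamma^{\min(\mathcal W)}$ are contractible. This uses their pushing argument and a finiteness statement that they derive from peak reduction.
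3. It retracts one such subcomplex onto $K_\Gamma^\Sigma$, by analysing hyperplane collapses.

Abgrall [Ab], also working inside the untwisted spine, obtained proper cocompact actions on contractible complexes for untwisted McCool groups, which include $G$. Ardaiz Galé and Martínez Pérez [AM] extended the McCullough–Miller complex [MM] to $G$, proved it contractible, and computed the cohomological dimension of $G$. Their action has free abelian stabilisers and is not proper in general. Day and Wade [DW] had earlier shown that relative outer automorphism groups, including $G$, are of type VF.

### What is new

The contribution is the proof, which needs none of the three stages above.

* The complex is a poset of finite subsets of $G$, so no blowups, markings or hyperplanes are needed.
* Two crossing partial conjugations are uncrossed by taking set differences, and the results are again partial conjugations. The whole argument therefore takes place in $K$, and the pushing step rests on a single inequality (Lemma 4).
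* The required finiteness follows from a short cancellation argument (Lemma 5), in place of peak reduction.

The scheme of adding stars in order of height and pushing towards a best move is due to Culler and Vogtmann [CV]; see also [Vo]. It was applied to partial conjugations, on a different complex, in [MM] and [AM]. The lexicographic height is that of [CSV]. Lemmas 1, 4 and 5 have counterparts in [CSV, §§3 and 6], and are proved here from scratch. Corrigan's results on the complexes $K_\Gamma^{\min(\mathcal W)}$ are bypassed, and we do not reprove them.

### Conventions and quoted results

A *letter* is an element of $V^\pm=V\cup V^{-1}$. Two letters are *adjacent* if their vertices are joined by an edge, so $x$ is not adjacent to $x^{\pm1}$. Write $\operatorname{lk}(x)$ for the set of letters adjacent to $x$, and put $\operatorname{st}(x)=\operatorname{lk}(x)\cup\{x,x^{-1}\}$.

A word or cyclic word is *reduced* if it has no subword $xtx^{-1}$ with $x$ a letter and $t$ a word in $\operatorname{lk}(x)$. Any word or cyclic word can be reduced by cancelling such pairs $x,x^{-1}$.

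Apart from textbook topology, §§2–4 use only the following classical facts.

* **Normal forms** ([Se]; see also [CGW]). Two reduced words for the same element differ by swaps of consecutive commuting letters. The same holds for two reduced cyclic words for the same conjugacy class. The centraliser of $v\in V$ is $\langle\operatorname{st}(v)\rangle$.
* **Generators** (Laurence [La]). $G$ is generated by partial conjugations, that is, by the elements $\gamma_X$ defined below. As in [Cor], this is what makes the complex connected. We use it for nothing else.

## 2. The complex

### Sides and moves

A *side* with *pivot* $x\in V^\pm$ is a set $X\subseteq V^\pm$ consisting of $x$ and all the letters, of both signs, of some union of components of $\Gamma-\operatorname{st}(x)$. The union may be empty. The *opposite side*
$$\bar X=V^\pm\setminus(X\cup\operatorname{lk}(x))$$
has pivot $x^{-1}$. Let $\gamma_X\in G$ be the class of the automorphism that sends each generator $a\in X$ to $xax^{-1}$ and fixes the other generators. Conjugation by $x$ is inner, so $\gamma_X=\gamma_{\bar X}$.

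**Lemma 1.** *Let $X,Y$ be sides with non-adjacent pivots $x,y$.*

*(a) If $y\notin X$, then $X\cap\operatorname{lk}(y)=\emptyset$.*

*(b) If $X\cap\bar Y=\emptyset$, then $X\subseteq Y$.*

*(c) If $y\notin X$ and $x\notin Y$, then $X\setminus Y$ is a side with pivot $x$.*

*Proof.* All three are clear if $y=x^{\pm1}$. Otherwise $y$ lies in a component of $\Gamma-\operatorname{st}(x)$. If $y\notin X$, each component $C$ used in $X$ differs from that one, so it misses $\operatorname{st}(y)$. This gives (a). Moreover, $C$ is then a connected subgraph of $\Gamma-\operatorname{st}(y)$, so its letters lie all inside or all outside $Y$. This gives (c). For (b), apply (a) to $X$ and $\bar Y$. ∎

For $v\in V$ define
$$\tau_v\colon G\to\mathbb Z^{V\setminus\operatorname{st}(v)}/\{\text{constant functions}\}$$
as follows. If $\varphi(u)=q_uuq_u^{-1}$ for each $u\in V$, then $\tau_v(\varphi)$ assigns to $u\notin\operatorname{st}(v)$ the exponent sum of $v$ in $q_u$. This is well defined, because $q_u$ is determined modulo $\langle\operatorname{st}(u)\rangle$ and inner automorphisms contribute constants. It is a homomorphism because $G$ preserves exponent sums.

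If $X$ has pivot $v$, then $\tau_v(\gamma_X)$ is the indicator function $1_X$, and $\tau_w(\gamma_X)=0$ for $w\ne v$. If this indicator is constant, then $\gamma_X=1$. Otherwise its class is nonzero and determines $X$.

A *move* is a nontrivial element of $G$ of the form $\gamma_X$. By the previous paragraph, a move has a well-defined *base* $v\in V$ and exactly two sides $X,\bar X$, with pivots $v,v^{-1}$.

Two moves are *compatible* if their bases are adjacent, or if a side of one is disjoint from a side of the other. In particular, each move is compatible with itself. Compatible moves commute: for the sides in question, each automorphism fixes the other's pivot, and a generator is moved by both only when the pivots are adjacent.

### Cells

A *system* is a possibly empty set $\Pi$ of pairwise compatible moves. Let $\Pi_v$ be the set of its moves with base $v$, and put
$$[\Pi]=\Big\{\prod_{v\in V}p_v \;:\; p_v\in\Pi_v\cup\{1\}\Big\}\subseteq G .$$
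A *cell* is a subset of $G$ of the form $g[\Pi]$ with $g\in G$.

**Definition.** $K$ is the geometric realisation of the poset of cells, ordered by inclusion.

**Lemma 2.** *Every system is a basis of a free abelian subgroup of $G$. For each $g\in G$, the map $\Pi\mapsto g[\Pi]$ is an isomorphism from the poset of systems to the poset of cells containing $g$.*

*Proof.* Two moves with base $v$ are compatible exactly when their sides with pivot $v$ are nested. So $\Pi_v$ amounts to an ordered partition of $V^\pm\setminus\operatorname{st}(v)$ into *blocks* $B_0,\dots,B_k$, its moves having sides
$$X_i=\{v\}\cup B_0\cup\dots\cup B_{i-1}\qquad(1\le i\le k).$$
The indicators of these sides are linearly independent modulo constants. Applying the maps $\tau_v$ proves the first claim.

Let $\beta_i\in G$ conjugate $B_i$ by $v$. The $\beta_i$ commute and have product $1$, and $\gamma_{X_j}=\beta_0\cdots\beta_{j-1}$. Hence multiplying $\Pi_v\cup\{1\}$ by $\gamma_{X_j}^{-1}$ simply *rotates* the order of the blocks to $B_j,\dots,B_k,B_0,\dots,B_{j-1}$.

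Rotation turns $\Pi$ into another system. To see this, let $Q$ be a move with base outside $\operatorname{st}(v)$, and let $Y$ be its side missing $v^{\pm1}$. The other side of $Q$ meets every side with pivot $v^{\pm1}$. By Lemma 1, $Q$ is therefore compatible with all of $\Pi_v$ exactly when $Y$ lies in a single block. This condition does not involve the order of the blocks.

Rotating at one vertex after another shows that, for every $p\in[\Pi]$, there is a system $\Pi^p$ with
$$p^{-1}[\Pi]=[\Pi^p].$$
So every cell containing $g$ has the form $g[\Pi]$. Finally, $\Pi$ is exactly the set of moves in $[\Pi]$, since only one $\tau_v$ is nonzero on a move. Hence $[\Pi']\subseteq[\Pi]$ if and only if $\Pi'\subseteq\Pi$. ∎

By Lemma 2, every closed interval in the poset of cells is a Boolean lattice. Its realisation is a triangulated cube, whose faces are the subintervals. These cubes make $K$ a cube complex, and $\dim K$ is the largest size of a system.

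### The action

Let $\Omega$ be the finite group generated by graph automorphisms and inversions of generators. Then
$$\Sigma\mathrm{Out}(A_\Gamma)=G\rtimes\Omega .$$
Indeed, $\varphi\in\Sigma\mathrm{Out}(A_\Gamma)$ acts on the abelianisation by a signed permutation of $V$, and $G$ is the kernel of this action. Let $\pi$ be the underlying permutation. Suppose $u,v$ were adjacent and $\pi u,\pi v$ were not. The retraction onto the free group $\langle\pi u,\pi v\rangle$ would then send $\varphi(u),\varphi(v)$ to commuting elements with independent images in $\mathbb Z^2$, which is impossible. So $\pi$ is an automorphism of the finite graph $\Gamma$, and the decomposition follows.

The group $G\rtimes\Omega$ acts on the set $G$ by $(g\omega)\cdot g'=g\,\omega g'\omega^{-1}$. This action is transitive with finite stabilisers. It permutes the cells, because $\omega\gamma_X\omega^{-1}=\gamma_{\omega X}$. Cells are finite and nonempty, and each element of $G$ lies in finitely many of them. So $K$ is locally finite, and the action on $K$ is proper and cocompact.

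## 3. Counting letters

For a conjugacy class $c$, let $\|c\|$ be the length of a reduced cyclic word for $c$, and let $\|c\|_u$ be the number of letters $u^{\pm1}$ in that word. Every cyclic word for $c$ has at least $\|c\|_u$ such letters.

**Lemma 3.** *If $P$ is a move with base $v$, then $\|Pc\|_u=\|c\|_u$ for every vertex $u\ne v$.*

*Proof.* Applying $P$ to a word inserts only letters $v^{\pm1}$, so $\|Pc\|_u\le\|c\|_u$. Applying $P^{-1}$ gives the reverse inequality. ∎

**Lemma 4 (uncrossing).** *Let $X,Y$ be sides with non-adjacent pivots $x\notin Y$ and $y\notin X$. For every conjugacy class $c$,*
$$\|\gamma_{X\setminus Y}\,c\|+\|\gamma_{Y\setminus X}\,c\|\le\|\gamma_X\,c\|+\|\gamma_Y\,c\|.$$

*Proof.* Put $S=X\cap Y$. This set is closed under inversion and misses $\operatorname{st}(x)\cup\operatorname{st}(y)$. Let $W$ be a reduced cyclic word for $c$. We may assume that $W$ contains a letter of $S$, since otherwise equality holds.

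Write $W=u_1t_1\cdots u_rt_r$, where the $u_i$ are letters outside $\operatorname{st}(x)$ and the $t_i$ are words in $\operatorname{st}(x)$. Indices are taken modulo $r$. Let $k_i$ be the exponent sum of $x$ in $t_i$. Since $W$ is reduced, no $t_i$ contains both $x$ and $x^{-1}$.

We obtain a cyclic word for $\gamma_Xc$ by changing the power of $x$ in each $t_i$ to $k_i-1_X(u_i)+1_X(u_{i+1})$. This word is reduced: the $u_i$ prevent any cancellation of $x$, and Lemma 3 prevents any other cancellation. Thus
$$\|\gamma_Xc\|=\|c\|+\sum_i\Big(\big|k_i-1_X(u_i)+1_X(u_{i+1})\big|-|k_i|\Big).\tag{1}$$
The same formula holds with $X\setminus Y$ in place of $X$.

For each occurrence $o$ of a letter of $S$ in $W$ or in $W^{-1}$, let $n_x(o)$ be the next letter of that cyclic word that is not in $\operatorname{lk}(x)$. Put
$$\delta_x(o)=\begin{cases}-1&\text{if } n_x(o)\in X\setminus Y,\\ 0&\text{if } n_x(o)\in S,\\ 1&\text{if } n_x(o)\notin X.\end{cases}$$
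We claim that
$$\|\gamma_Xc\|-\|\gamma_{X\setminus Y}c\|=\sum_o\delta_x(o).\tag{2}$$
We check this one segment $u_it_iu_{i+1}$ at a time. On the left, the segment contributes the difference of the $i$-th terms in (1). On the right, it accounts for $u_i$ in $W$ and $u_{i+1}^{-1}$ in $W^{-1}$, when these lie in $S$.

* If neither end is in $S$, both contributions are $0$.
* If both ends are in $S$, the left contribution is $0$. The two values of $\delta_x$ are $0,0$ if $k_i=0$, and are $1,-1$ in some order otherwise.
* If exactly one end is in $S$, we may assume it is $u_i$, by inverting $W$. Put $e=1_X(u_{i+1})$. The left contribution is $|k_i+e-1|-|k_i+e|$. It equals $-1$ if $k_i>0$, or if $k_i=0$ and $e=1$. It equals $1$ otherwise. This is the value of $\delta_x$ at $u_i$.

This proves (2). Define $n_y$ and $\delta_y$ symmetrically. It remains to show that $\delta_x(o)+\delta_y(o)\ge0$ for every $o$.

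Suppose $\delta_x(o)=-1$, so that $n_x(o)\in X\setminus Y$. By Lemma 1(a), $n_x(o)\notin\operatorname{lk}(y)$. Hence $n_y(o)$ is either $n_x(o)$ or an earlier letter, and an earlier letter lies in $\operatorname{lk}(x)$. As $Y\cap\operatorname{lk}(x)=\emptyset$, in both cases $n_y(o)\notin Y$. So $\delta_y(o)=1$. Symmetrically, $\delta_y(o)=-1$ forces $\delta_x(o)=1$. ∎

**Lemma 5.** *If $g\in G$ satisfies $\|g(uv)\|=2$ for all $u,v\in V$, then $g=1$.*

*Proof.* Choose a representative $\varphi$ of $g$ and words $q_v$ with $\varphi(v)=q_vvq_v^{-1}$, so that the total length of the $q_v$ is least. Write $C_v=\langle\operatorname{st}(v)\rangle$.

We first show that any two cosets $q_uC_u$ and $q_vC_v$ meet. Let $t$ be a shortest word representing an element of $C_uq_u^{-1}q_vC_v$. The cyclic word $utvt^{-1}$ represents $g(uv)$. A cancelling subword cannot lie within $t$ or $t^{-1}$, and its two ends cannot be the displayed letters $u$ and $v$. So it would exhibit a letter of $t$ that can be moved to the front and absorbed in $C_u$, or moved to the back and absorbed in $C_v$. This contradicts the choice of $t$. Hence the cyclic word is reduced. Its length is therefore $2$, so $t$ is empty and the cosets meet.

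Now suppose that some $q_v$ is nonempty, with first letter $x$. Given $u\in V$, write $q_vs=q_us'$ in $A_\Gamma$, where $s$ and $s'$ are reduced words in $\operatorname{st}(v)$ and $\operatorname{st}(u)$ respectively. Both sides are reduced words, because $q_v$ and $q_u$ are shortest in their cosets. So some occurrence of $x$ in $q_us'$ can be swapped to the front.

If this occurrence lies in $q_u$, then $x^{-1}q_u$ has a shorter representative than $q_u$. If it lies in $s'$, then $x$ commutes with $q_u$ and $u$, hence with $\varphi(u)$. Thus replacing $\varphi$ by $x^{-1}\varphi(\cdot)x$ shortens $q_v$ and lengthens no $q_u$. This contradicts minimality, so every $q_v$ is empty. ∎

## 4. Contractibility

List the conjugacy classes of $A_\Gamma$ as $c_1,c_2,\dots$. Define the *height* of $g\in G$ to be
$$h(g)=\Big(\sum_{u,v\in V}\|g^{-1}(uv)\|,\ \|g^{-1}c_1\|,\ \|g^{-1}c_2\|,\ \dots\Big),$$
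an element of the lexicographically ordered abelian group $\mathbb Z^{\mathbb N}$.

By Lemma 5, $g$ is determined by the classes $g^{-1}(uv)$. There are finitely many classes of each length, so only finitely many $g$ have first coordinate below any given bound. Also $h$ is injective: if $h(g)=h(g')$, then evaluating at the classes $g'(uv)$ gives $\|g^{-1}g'(uv)\|=2$, so $g=g'$. We can therefore list $G$ as $g_0,g_1,\dots$ in order of strictly increasing height.

Fix $g\in G$. Put $f(p)=h(gp)-h(g)$ for $p\in G$, and abbreviate $f(\gamma_X)$ to $f(X)$. We need two properties of $f$.

First, for $p=\prod_v p_v\in[\Pi]$,
$$f(p)=\sum_v f(p_v).\tag{3}$$
Indeed, the $p_v$ commute, so Lemma 3 gives, for every class $c$,
$$\|p^{-1}c\|_v-\|c\|_v=\|p_v^{-1}c\|_v-\|c\|_v=\|p_v^{-1}c\|-\|c\|.$$
Summing over $v$ proves (3) in each coordinate.

Second, for $X,Y$ as in Lemma 4,
$$f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).\tag{4}$$
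This holds in each coordinate, by Lemma 4 applied to the sides $X^{-1}$ and $Y^{-1}$ obtained by inverting every letter. Here we use $\gamma_X^{-1}=\gamma_{X^{-1}}$.

Let $D$ be the finite set of moves $P$ with $f(P)<0$. For $E\subseteq D$, let $\Delta(E)$ be the flag simplicial complex whose simplices are the nonempty systems contained in $E$.

**Lemma 6.** *If $D$ is nonempty, then $\Delta(D)$ is contractible.*

*Proof.* Choose $M\in D$ with $f(M)$ least, and let $m$ be its base. Let $D_M$ be the set of moves in $D$ compatible with $M$. Then $\Delta(D_M)$ is a cone with apex $M$.

Deleting a vertex whose link is a cone preserves homotopy type. So it suffices to show that whenever $D_M\subsetneq E\subseteq D$, some $P\in E\setminus D_M$ has a cone as its link in $\Delta(E)$.

Every move has a side that does not contain both $m$ and $m^{-1}$. Among all such sides of moves in $E\setminus D_M$, choose a smallest one, $Y$. Let $y$ be its pivot, and put $P=\gamma_Y$.

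Since $P$ is incompatible with $M$, the letter $y$ is not adjacent to $m$. Let $X$ be the side of $M$ missing $y$, and let $x=m^{\pm1}$ be its pivot. Then $x\notin Y$: otherwise, as $x\ne y$, the side $Y$ would contain $x^{-1}$ too.

By the choice of $M$ we have $f(X\setminus Y)\ge f(X)$. This includes the case $\gamma_{X\setminus Y}=1$, since $f(X)<0$. So (4) gives
$$f(Y\setminus X)\le f(Y)<0.$$
Thus $P'=\gamma_{Y\setminus X}$ is a move in $D$. Its side $Y\setminus X$ misses both $X$ and $\bar Y$. Hence $P'$ lies in $D_M$ and is a vertex of the link of $P$.

We show that every vertex $Q$ of this link is compatible with $P'$. This is clear if the base of $Q$ is adjacent to $y$, or if $Q$ has a side disjoint from $Y$. Otherwise $Q$ has a side $Z$ disjoint from $\bar Y$. Then $Z\subsetneq Y$, by Lemma 1(b) and because $Q\ne P$. By the minimality of $Y$, the move $Q$ is compatible with $M$.

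The pivot of $Z$ lies in $Y$, so it is not adjacent to $x$, by Lemma 1(a). Hence a side of $Q$ is disjoint from a side of $M$. That side of $Q$ is not $\bar Z$: otherwise Lemma 1(b) would put a side of $M$ inside $Z\subseteq Y$, making $M$ compatible with $P$.

So $Z$ misses $X$ or $\bar X$. In the first case $Z\subseteq Y\setminus X$. In the second case $Z\subseteq X$, so $Z$ misses $Y\setminus X$. Either way $Q$ is compatible with $P'$. The link of $P$ is therefore a cone with apex $P'$. ∎

**Proof of (A).** By §2, only contractibility remains. Let $K_g$ be the subcomplex of $K$ spanned by the cells containing $g$. It is a cone with apex $\{g\}$, and these cones cover $K$.

Take $g=g_n$. The intersection
$$K_{g_n}\cap(K_{g_0}\cup\dots\cup K_{g_{n-1}})$$
is spanned by the cells that contain both $g$ and an element of smaller height. By Lemma 2 and (3), it is the realisation of the poset of systems that meet $D$. The map $\Pi\mapsto\Pi\cap D$ is order-preserving and satisfies $\Pi\cap D\subseteq\Pi$. It therefore gives a deformation retraction onto the barycentric subdivision of $\Delta(D)$. By Lemma 6, the intersection is empty or contractible.

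By induction, every component of $K_{g_0}\cup\dots\cup K_{g_n}$ is contractible. By compactness, every map $S^i\to K$ with $i\ge1$ is null-homotopic. Finally, $K$ is connected, because the moves generate $G$ and $\{g,gP\}$ is a cell for every $g\in G$ and every move $P$. By Whitehead's theorem, $K$ is contractible. ∎

**Proof of (B).** An element of $G$ stabilising the finite set $[\Pi]$ has finite order and lies in $[\Pi]\subseteq\langle\Pi\rangle$. By Lemma 2 it is trivial. So $G$ acts freely on $K$, and $\operatorname{cd}G\le\dim K$. A largest system generates a free abelian subgroup of rank $\dim K$, so equality holds. Since $G$ has finite index in $\Sigma\mathrm{Out}(A_\Gamma)$, this proves (B). ∎

## 5. Comparison with the symmetric spine

We recall the definitions from [CSV, §§3–4] and [Cor, §§3–4]. The symmetric $\Gamma$-partitions are the triples $(X\mid\bar X\mid\operatorname{lk}(x))$ belonging to our moves, with the same notion of compatibility.

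A system $\Pi$ has a *blowup* $\mathbb S^\Pi$, built as follows.

* A vertex is a choice of one side of each move in $\Pi$, such that any two chosen sides with non-adjacent pivots meet.
* An edge labelled $P\in\Pi$ joins any two vertices that differ only at $P$.
* An edge labelled $v\in V$ ends at each vertex at which every chosen side contains $v$ or has pivot adjacent to $v$. It starts at the vertex obtained by switching the sides of all moves in $\Pi_v$.
* Cubes are filled in wherever their edges are present and their labels have pairwise adjacent bases. The base of the label $v$ is $v$.

By [CSV], there is one hyperplane for each label, and for $\Pi'\subseteq\Pi$, collapsing the hyperplanes labelled by $\Pi\setminus\Pi'$ is a homotopy equivalence onto $\mathbb S^{\Pi'}$. In particular there is a collapse $\kappa_\Pi$ onto the Salvetti complex $\mathbb S=\mathbb S^\emptyset$. A set of hyperplanes is *treelike* if collapsing it gives a copy of $\mathbb S$.

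A blowup is *symmetric* if the partitions determined by each of its treelike sets are all symmetric. The spine $K^\Sigma_\Gamma$ is the realisation of the poset of pairs $(\mathbb S^\Pi,\varphi\kappa_\Pi)$ with $\mathbb S^\Pi$ symmetric and $\varphi\in\Sigma\mathrm{Out}(A_\Gamma)$. Here $\varphi$ is regarded as a homotopy equivalence of $\mathbb S$. Pairs are taken up to isomorphisms preserving the marking up to homotopy, and are ordered by collapse. Automorphisms of $\mathbb S$ induce exactly $\Omega$, so the pairs $(\mathbb S,g)$ with $g\in G$ are distinct.

**Proposition 7.** *The rule $g[\Pi]\mapsto(\mathbb S^\Pi,g\kappa_\Pi)$ defines an equivariant isomorphism $K\to K^\Sigma_\Gamma$.*

*Proof.* **The blowup lies in a torus.** Let $T_v$ be the oriented circle whose vertices are the blocks $B_0,\dots,B_k$ of $\Pi_v$. Label the edge $B_{i-1}\to B_i$ by $\gamma_{X_i}$ and the edge $B_k\to B_0$ by $v$. For $w\notin\operatorname{st}(v)$, let $b_v(w)$ be the block containing $w$. Then
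$$\mathbb S^\Pi=\Big\{z\in\prod_vT_v:\ z_v=b_v(w)\text{ or }z_w=b_w(v)\text{ for all distinct non-adjacent }v,w\Big\}.\tag{5}$$

To check this, note that a pairwise intersecting choice of sides for $\Pi_v$ consists of the sides containing one block $z_v$. For distinct non-adjacent $v,w$, a side from $\Pi_v$ and a side from $\Pi_w$ are disjoint exactly when the first misses $w$ and the second misses $v$. So the vertices agree. In both complexes, an edge in direction $v$ at a vertex $z$ is present exactly when $z_w=b_w(v)$ for all $w\notin\operatorname{st}(v)$. In both, a cube is present exactly when its edges are present and its directions are pairwise adjacent. This proves (5).

**Treelike sets correspond to rotations.** The hyperplanes correspond to the edges of the circles $T_v$. Every vertex of $T_v$ occurs as a coordinate, because $\mathbb S^\Pi$ collapses onto $\mathbb S^{\Pi_v}$. Since $\mathbb S$ has one vertex, a treelike set omits at most one edge from each circle. Since $\mathbb S$ has $|V|$ hyperplanes, it omits exactly one from each.

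The right side of (5) depends only on the cyclic orders of the blocks. So $\mathbb S^\Pi=\mathbb S^{\Pi^p}$ for each rotated system $\Pi^p$ from the proof of Lemma 2, and only the labels change. It follows that the treelike sets are exactly those collapsed by the maps $\kappa_{\Pi^p}$ with $p\in[\Pi]$. In particular, $\mathbb S^\Pi$ is symmetric.

**Markings.** We claim that $\kappa_\Pi\simeq p\,\kappa_{\Pi^p}$. By rotating one circle at a time, we may assume that $p=\gamma_X$ is a single move, where $X$ has pivot $v\in V$.

Both collapses factor through $\mathbb S^{\{p\}}$. This complex has two vertices $X,\bar X$, joined by edges $e_p\colon X\to\bar X$ and $e_v\colon\bar X\to X$. Consider the following loops at $\bar X$: the loop $e_ve_p$, the loops $e_ve_ae_v^{-1}$ for generators $a\in X\setminus\{v\}$, and the loops $e_b$ for generators $b\notin X$. The map $\kappa_{\Pi^p}$ sends them to $v,a,b$, while $\kappa_\Pi$ sends them to $v,vav^{-1},b$. This proves the claim.

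**Conclusion.** The pair $(\mathbb S^\Pi,g\kappa_\Pi)$ therefore depends only on the cell $g[\Pi]$. The marked Salvetti complexes below it are exactly the $(\mathbb S,g')$ with $g'\in g[\Pi]$. So our map is injective and reflects order. It preserves order by Lemma 2.

Finally, relabelling by $\omega\in\Omega$ identifies $(\mathbb S^\Pi,g\omega\kappa_\Pi)$ with the image of the cell $g[\omega\Pi\omega^{-1}]$. Since $\Sigma\mathrm{Out}(A_\Gamma)=G\rtimes\Omega$, the map is surjective and equivariant. ∎
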